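\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\BL}{\mathbb L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

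\title[Faster stabilization of DLA in a wedge]{Faster stabilization of DLA in a wedge, and a criterion for all angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Diffusion Limited Aggregation (DLA) in a planar wedge of angle $\ph$. For $\ph<\pi/4$, Procaccia, Rosenthal and Zhang showed that the aggregate stops changing in the ball of radius $R$ by time $R^a$, for every $a>(2\pi+4\ph)/(\pi-4\ph)$. We lower this threshold to $2\pi/(\pi-4\ph)$. In wedges of any angle, and in $\BZ^2$, we prove that stabilization in polynomial time follows from a condition on the mass alone: at a positive proportion of the dyadic scales, a fixed fraction of the final mass of the ball is present when the aggregate first leaves it. The proofs rest on a Beurling estimate in the wedge that is sharp up to a constant factor. This estimate also yields Kesten's bound $n^{2/3}$ on the radius in every wedge, which disproves a conjecture of the same authors.
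\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffusion Limited Aggregation (DLA) is the model proposed by T.~A.~Witten and L.~M.~Sander \cite{WS81} for clusters built from diffusing particles. Random walks are released from infinity one at a time, and each is frozen at the first site where it neighbors the cluster. The outer branches intercept most of the walks, so one expects the inner part of the cluster to stop changing early. This paper gives bounds on the time at which that happens.

Following E.~B.~Procaccia, R.~Rosenthal and Y.~Zhang \cite{PRZ20}, we grow the cluster in a wedge with reflecting sides. Identify the plane with $\mathbb C$, fix $-\pi/2\le\theta_1<\theta_2\le\pi/2$, and set
\[
 \CW=\{\rho e^{i\theta}:\rho\ge0,\ \theta_1\le\theta\le\theta_2\},\qquad
 \ph=\theta_2-\theta_1,\qquad \beta=\frac{\pi}{2\ph}.
\]
Let $W=W_{\theta_1,\theta_2}$ be the subgraph of $\BZ^2$ induced by $\CW\cap\BZ^2$, and let $W^R=\{x\in W:|x|<R\}$. We write $\bP^x$ for the law of the simple random walk $(S_n)_{n\ge0}$ on $W$ started at $x$, and $\tau_F=\inf\{n\ge0:S_n\in F\}$. The DLA process in $W$ is denoted by $(A_n)_{n\ge0}$, its law by $\BP$ and its $n$-th particle by $a_n$; Section \ref{sec:def} has the definitions. Put $A_\infty=\bigcup_nA_n$ and $\rad(A)=\max_{x\in A}|x|$. The \emph{stabilization time} of $W^R$ is
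\[
 T_R=\min\{n\ge0: A_n\cap W^R=A_\infty\cap W^R\}.
\]

The main theorem of \cite{PRZ20} says that if $\ph<\pi/4$ and $a>\frac{2\pi+4\ph}{\pi-4\ph}$, then almost surely $T_R\le R^a$ for all large $R$. (We quote statements and numbering from the arXiv version.) Our first result lowers the exponent at every such angle.

\begin{theorem}\label{thm:main}
Assume $\ph<\pi/4$. There is $C<\infty$ such that for all $R\ge1$ and $n\ge1$,
\begin{equation}\label{eq:tail}
 \BP(T_R>n)\le\BE\big|(A_\infty\setminus A_n)\cap W^R\big|\le C\,R^{\frac{\pi}{2\ph}}\,n^{1-\frac{\pi}{4\ph}}.
\end{equation}
For every $b>\frac{4\ph}{\pi-4\ph}$, almost surely,
\[
 T_R\le R^{\frac{2\pi}{\pi-4\ph}}(\log R)^b\qquad\text{for all sufficiently large }R.
\]
In particular, $T_R\le R^a$ for all large $R$ whenever $a>\frac{2\pi}{\pi-4\ph}$.
\end{theorem}

For example, at $\ph=\pi/5$ the threshold drops from $14$ to $10$. The gain tends to infinity as $\ph\uparrow\pi/4$.

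Our second result has no restriction on the angle. Define
\[
 \si(r)=\min\{n\ge0:A_n\not\subset W^r\},\qquad M(r)=|A_\infty\cap W^r|.
\]
Thus $\si(r)/M(r)$ is the fraction of the final mass of $W^r$ that is present when the aggregate first leaves $W^r$. Let $\CE$ be the event that, for some $\lambda>0$,
\[
 \liminf_{k\to\infty}\frac1k\,\big|\{1\le j\le k:\ \si(2^j)\ge\lambda M(2^j)\}\big|>0.
\]
This event concerns only some of the particles at some of the scales. Nevertheless it forces stabilization of all particles at all large scales.

\begin{theorem}\label{thm:all}
Let $W$ be a wedge of any angle $\ph\in(0,\pi]$, or let $W=\BZ^2$. Almost surely on $\CE$, there is a random $a<\infty$ such that $T_R\le R^a$ for all sufficiently large $R$. Moreover, $\CE$ occurs almost surely on each of the following events:
\begin{enumerate}[(i)]
\item $\limsup_{n\to\infty}\rad(A_n)/\sqrt n<\infty$;
\item $W$ is a wedge and $\limsup_{r\to\infty}\log M(r)/\log r<\pi/(2\ph)$.
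\end{enumerate}
In particular, $\BP(\CE)=1$ when $\ph<\pi/4$.
\end{theorem}

Both theorems come from estimates for a walk that has to avoid a long path. Say that a nearest-neighbor path in $W$ \emph{crosses from $r$ to $L$} if it has a vertex in $W^r$ and a vertex outside $W^L$.

\begin{theorem}\label{thm:beurling}
For every $\ph\in(0,\pi]$ there is $C=C(\ph)$ with the following property. If $1\le r\le L$ and $A\subset W$ contains a path crossing from $r$ to $L$, then
\begin{equation}\label{eq:beurling}
 \bP^x(\tau_{W^r}\le\tau_A)\le C\Big(\frac rL\Big)^{\frac{\pi}{2\ph}}\qquad\text{for all }x\in W\setminus W^L.
\end{equation}
Conversely, for all large $r$ and all $L\ge r$, there is a path $A$ crossing from $r$ to $L$ for which this probability is at least $C^{-1}(r/L)^{\frac{\pi}{2\ph}}$ whenever $|x|$ is large enough.
\end{theorem}

The corresponding upper bound in \cite[Theorem 2]{PRZ20} is $C_\ep(r/L)^{\frac{\pi}{2\ph}-\ep}\,r\log L$. Since \eqref{eq:beurling} loses only a constant, it can be combined with the planar Beurling estimate near a side of the wedge. This bounds the growth from above, and hence $T_R$ from below.

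\begin{theorem}\label{thm:kesten}
For every wedge there is $C<\infty$ such that almost surely $\rad(A_n)\le Cn^{2/3}$ for all large $n$, and $T_R\ge C^{-1}R^{3/2}$ for all large $R$.
\end{theorem}

\section{Discussion and open problems}

The basic rigorous result on planar DLA is H.~Kesten's bound $\rad(A_n)=O(n^{2/3})$ in $\BZ^2$ \cite{Kes87a,Kes87b}. His method was extended to other graphs by I.~Benjamini and A.~Yadin \cite{BY17}. Recently A.~Dembo and M.~Junge \cite{DJ26} proved that the edge boundary of the aggregate in $\BZ^d$ grows linearly. On stabilization in a wedge we know of no result beyond \cite{PRZ20}, whose journal version also estimates how large $R$ must be.

We take from \cite{PRZ20} the model, the idea of comparing a connected set with a side of the wedge, and the scheme of summing a Beurling estimate over time. There the walk is reversed and compared with reflected Brownian motion, and these two steps cost the factor $r\log L$ and the $\ep$. We avoid both steps by using the test functions $\Re z^\alpha$. Such functions are classical for reflected processes in wedges; see \cite{VW85,MMW20}. Here the sides are staircases of arbitrary slope, and the drift of a test function at a single boundary vertex is not small. We show that the total drift is small by an energy estimate. Theorem \ref{thm:all} uses a different mechanism: the walks that enter a ball after the aggregate has left it are limited in number by the final mass of a comparable ball.

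The growth rate of the aggregate is defined in \cite{PRZ20} as the supremum of those $s\ge1/2$ for which $\limsup_n\operatorname{diam}(A_n)/n^s>0$. Conjecture 2 there predicts that it tends to $1$ as $\ph\to0$. By Theorem \ref{thm:kesten} it is at most $2/3$ in every wedge, so that prediction is false. Our results do not address Conjecture 1 of \cite{PRZ20}, that a thin wedge carries a single arm; see \cite{LOP22} for a toy model.

We do not prove unconditional polynomial stabilization for any $\ph\ge\pi/4$. Theorem \ref{thm:all} reduces that problem to the following statement, which one expects of a statistically self-similar cluster.

\begin{conjecture}
In every wedge, and in $\BZ^2$, $\BP(\CE)=1$.
\end{conjecture}

Theorem \ref{thm:all} does give an unconditional alternative. In every wedge and in $\BZ^2$, almost surely, either DLA stabilizes in polynomial time or $\rad(A_n)/\sqrt n$ is unbounded. We expect both to hold. Whether $\rad(A_n)/\sqrt n\to\infty$ in $\BZ^2$ is listed as open in \cite{DJ26}.

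For $\ph<\pi/4$, Theorems \ref{thm:main} and \ref{thm:kesten} place all limit points of $\log T_R/\log R$ in $[\frac32,\frac{2\pi}{\pi-4\ph}]$. We do not know the true exponent. The upper bound uses only Theorem \ref{thm:beurling}, which is sharp, and the trivial estimate $\rad(A_n)\ge c\sqrt n$.

\section{Definition of the process and harmonic measure}\label{sec:def}

In a thin wedge, finitely many lattice points near the apex may be disconnected from the rest. All other points lie in one component (Lemma \ref{lem:res}), and from now on $W$ denotes that component. As a subgraph of $\BZ^2$, it is recurrent. Fix a seed $o\in W$; when the origin belongs to $W$, the choice $o=0$ gives the process of \cite{PRZ20}. Constants $c,C\in(0,\infty)$ may change from line to line and, unless stated otherwise, depend only on $W$ and $o$. For $A\subset W$, let $\partial A$ be the set of vertices of $W\setminus A$ with a neighbor in $A$, and let $\overline A=A\cup\partial A$.

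The next two lemmas hold in every wedge and also for $W=\BZ^2$. The first is proved in Subsection \ref{sub:key} and the second in Appendix \ref{app}.

\begin{lemma}\label{lem:cross}
There are a power of two $K\ge4$ and $r_*>|o|+3$ such that, if $r\ge r_*$ and the path $\gamma$ crosses from $r$ to $Kr$, then
\begin{enumerate}[(a)]
\item $\bP^x(\tau_\gamma<\tau_{W^r})\ge1/2$ whenever $|x|\ge Kr/2$;
\item $\bP^x(\tau_\gamma<\tau_{W\setminus W^{Kr}})\ge1/2$ whenever $|x|<r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:harnack}
Let $s\ge r_*$, and let $f:W\to\mathbb R$ be bounded and harmonic at every vertex outside $W^s$. Then $f$ has a limit at infinity. If also $f(x)\ge0$ for $|x|\ge s-1$, then $f(z)\le2f(x)$ for all $x,z\notin W^{Ks}$.
\end{lemma}

In particular, every finite nonempty $F\subset W$ has a harmonic measure from infinity,
\[
 \CH^\infty_F(y)=\lim_{|x|\to\infty}\bP^x(S_{\tau_F}=y),
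\]
as was first shown for wedges in \cite[Theorem 3]{PRZ20}. The DLA process is given by $A_0=\{o\}$ and $A_{n+1}=A_n\cup\{a_{n+1}\}$, where $a_{n+1}$ has conditional law $\CH^\infty_{\partial A_n}$ given the $\sigma$-field $\CF_n$ generated by $A_0,\dots,A_n$.

We will work with the $\CF_t$-measurable quantities
\[
 h_t(r)=\BP(a_{t+1}\in W^r\mid\CF_t),\qquad
 u_t(r)=\lim_{|x|\to\infty}\bP^x(\tau_{W^r}\le\tau_{\overline A_t}).
\]
A walk started outside $\overline A_t$ enters it through $\partial A_t$, so $h_t(r)\le u_t(r)$. Since $\overline A_t$ increases with $t$, $u_t(r)$ is non-increasing in $t$. The set $A_t$ is connected and contains $o$, so Theorem \ref{thm:beurling}, applied with $\max\{r,|o|+1\}$ in place of $r$, gives the following.

\begin{corollary}\label{cor:harm}
In a wedge, $h_t(r)\le u_t(r)\le C\big(r/\rad(A_t)\big)^\beta$ for all $r\ge1$ and $t\ge1$.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}

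Here $\beta>2$. Since $|A_t|=t+1$, we have $\rad(A_t)\ge\sqrt t/3$ for $t\ge1$. By Corollary \ref{cor:harm},
\[
 \BE\big|(A_\infty\setminus A_n)\cap W^R\big|=\sum_{t\ge n}\BE\,h_t(R)\le CR^\beta\sum_{t\ge n}t^{-\beta/2}\le CR^\beta n^{1-\beta/2}.
\]
Together with Markov's inequality, this is \eqref{eq:tail}.

Note that $\frac{2\beta}{\beta-2}=\frac{2\pi}{\pi-4\ph}$ and $\frac2{\beta-2}=\frac{4\ph}{\pi-4\ph}$. Put $n(R)=\lfloor R^{2\beta/(\beta-2)}(\log R)^b\rfloor$. For large $j$, \eqref{eq:tail} gives
\[
 \BP\big(T_{2^{j+1}}>n(2^j)\big)\le C_b\,j^{-b(\beta-2)/2},
\]
which is summable by the assumption on $b$. By the Borel--Cantelli lemma, almost surely $T_{2^{j+1}}\le n(2^j)$ for all large $j$. For such $j$ and $2^j\le R\le2^{j+1}$ we get $T_R\le T_{2^{j+1}}\le n(2^j)\le n(R)$. \qed

\section{Proof of Theorem \ref{thm:all}}

In this section $W$ is any wedge or $\BZ^2$. Let $J$ be the integer with $2^J=2K^3$, and abbreviate $\si_j=\si(2^j)$ and $M_j=M(2^j)$. We only use indices $j\ge j_0$, where $j_0$ is the first integer with $2^{j_0}\ge r_*$. Then $1\le\si_j\le M_j\le C4^j$. Also $M_j\ge c2^j$, because $A_\infty$ is connected and unbounded.

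\subsection{Decoupling of scales}

\begin{lemma}\label{lem:decouple}
For all $r\ge R\ge r_*$,
\begin{enumerate}[(a)]
\item $u_t(r)\le2h_t(Kr)$ for every $t\ge0$;
\item $u_t(R)\le2\,u_{\si(r)}(R)\,u_t(2Kr)$ for every $t\ge\si(r)$;
\item $u_{\si(2^Jr)}(R)\le\frac12u_{\si(r)}(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\overline A_t\subset W^{Kr}$, then $h_t(Kr)=1$. Otherwise $\overline A_t$ contains a path crossing from $r$ to $Kr$. By Lemma \ref{lem:cross}(b), a walk started in $W^r$ then hits $\overline A_t$ before leaving $W^{Kr}$ with probability at least $1/2$. Apply the strong Markov property at $\tau_{W^r}$ on the event $\{\tau_{W^r}\le\tau_{\overline A_t}\}$.

(b) Since $\overline A_{\si(r)}\subset W^{r+2}$, the function $f(z)=\bP^z(\tau_{W^R}\le\tau_{\overline A_{\si(r)}})$ is harmonic outside $W^{r+2}$. By Lemma \ref{lem:harnack}, $f(z)\le2u_{\si(r)}(R)$ for $|z|\ge K(r+2)$. A walk from far away enters $W^{2Kr}$ at a vertex $z$ with $|z|\ge2Kr-1\ge K(r+2)$. For $t\ge\si(r)$ we have $\bP^z(\tau_{W^R}\le\tau_{\overline A_t})\le f(z)$. The strong Markov property at $\tau_{W^{2Kr}}$ gives the claim.

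(c) At time $t=\si(2K^3r)$, the set $A_t$ contains a path crossing from $2Kr$ to $2K^3r$. Lemma \ref{lem:cross}(a), used first at radius $2K^2r$ and then at radius $2Kr$, gives $u_t(2Kr)\le1/4$. Now use (b).
\end{proof}

The following standard inequalities compare the number of attachments with the sum of their conditional probabilities.

\begin{lemma}\label{lem:mart}
Let $E_t\in\CF_{t+1}$ for $t\ge0$, and put $p_t=\BP(E_t\mid\CF_t)$, $N=\sum_t\mathbf 1_{E_t}$ and $\Lambda=\sum_tp_t$. For every $x>0$,
\[
 \BP(\Lambda>2N+2x)\le e^{-x},\qquad \BP(N>2\Lambda+x)\le e^{-x},\qquad \BP(N\ge1,\ \Lambda\le x)\le x.
\]
\end{lemma}

\begin{proof}
Let $N_n$ and $\Lambda_n$ be the sums over $t<n$. We have $1-(1-e^{-1})p\le e^{-p/2}$ and $1+(e-1)p\le e^{2p}$ for $p\in[0,1]$. So $e^{\Lambda_n/2-N_n}$ and $e^{N_n-2\Lambda_n}$ are nonnegative supermartingales started at $1$, and the maximal inequality gives the first two bounds. The third probability is at most
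$\BE\sum_t\mathbf 1_{E_t}\mathbf 1_{\{\Lambda_{t+1}\le x\}}=\BE\sum_tp_t\mathbf 1_{\{\Lambda_{t+1}\le x\}}\le x$.
\end{proof}

\begin{lemma}\label{lem:decay}
Put $\mu_j=\si_j/M_{j+J}\in(0,1]$. Almost surely, for all large $i$ and all $k\ge i$,
\begin{align}
 \sum_{t\ge\si_k}u_t(2^i)&\le16\,u_{\si_k}(2^i)\,M_{k+J},\label{eq:future}\\
 \sum_{t\ge\si_{k+J}}u_t(2^i)&\le C4^i\exp\Big(-\frac1{34J}\sum_{j=i}^k\mu_j\Big).\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
Apply the first bound of Lemma \ref{lem:mart} with $E_t=\{a_{t+1}\in W^{2^j}\}$ and $x=j$. By the Borel--Cantelli lemma, almost surely $\sum_th_t(2^j)\le2M_j+2j\le4M_j$ for all large $j$. By parts (b) and (a) of Lemma \ref{lem:decouple},
\[
 \sum_{t\ge\si_k}u_t(2^i)\le4\,u_{\si_k}(2^i)\sum_{t\ge0}h_t(2K^2\,2^k)\le16\,u_{\si_k}(2^i)\,M_{k+J},
\]
which is \eqref{eq:future}.

Fix a large $i$, write $u_t=u_t(2^i)$, and for $j\ge i$ define
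\[
 U_j=\sum_{t\ge0}\min\{u_t,u_{\si_j}\}=\si_ju_{\si_j}+\sum_{t\ge\si_j}u_t.
\]
By \eqref{eq:future}, $U_j\le17u_{\si_j}M_{j+J}$. Each term $\min\{u_t,u_{\si_j}\}$ is non-increasing in $j$. Keeping only the terms with $t<\si_j$ and using Lemma \ref{lem:decouple}(c), we obtain
\[
 U_j-U_{j+J}\ge\si_j\big(u_{\si_j}-u_{\si_{j+J}}\big)\ge\tfrac12\si_ju_{\si_j}\ge\frac{\mu_j}{34}\,U_j.
\]
Hence $U_{j+J}\le e^{-\mu_j/34}U_j$. Some residue class modulo $J$ carries at least a fraction $1/J$ of $\sum_{j=i}^k\mu_j$. Iterating along this class and using the monotonicity of $U_j$ gives
\[
 U_{k+J}\le U_i\exp\Big(-\frac1{34J}\sum_{j=i}^k\mu_j\Big).
\]
Since $U_i\le17M_{i+J}\le C4^i$, this proves \eqref{eq:decay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all} -- Stabilization on $\CE$}

On $\CE$ there are $\lambda,\delta>0$ such that, for all large $k$, at least $\delta k$ indices $j\in[j_0,k]$ satisfy $\si_j\ge\lambda M_j$. By telescoping,
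\[
 \sum_{j=j_0}^k\log\frac{M_{j+J}}{M_j}\le J\log M_{k+J}\le Ck,
\]
and all terms are nonnegative. So for a suitable $Q=Q(\delta)$, at most $\delta k/2$ indices $j\in[j_0,k]$ satisfy $M_{j+J}>QM_j$. Therefore $\sum_{j=j_0}^k\mu_j\ge\kappa k$ for all large $k$, where $\kappa=\delta\lambda/(2Q)$.

Take $k=mi$ with $m$ a positive integer. Since $\mu_j\le1$, we have $\sum_{j=i}^{mi}\mu_j\ge(\kappa m-1)i$ for large $i$. Also $\si_{mi+J}\le C4^{mi}\le2^{(2m+1)i}$ for large $i$. By \eqref{eq:decay}, almost surely on $\CE$ there is an $m$ such that
\begin{equation}\label{eq:small}
 \sum_{t\ge2^{(2m+1)i}}h_t(2^i)\le2^{-i}
\end{equation}
for all large $i$.

For deterministic $m$ and $i$, the third bound of Lemma \ref{lem:mart} shows that the event
\[
 \big\{\text{\eqref{eq:small} holds and }T_{2^i}>2^{(2m+1)i}\big\}
\]
has probability at most $2^{-i}$. Hence almost surely, for every $m$, it occurs for only finitely many $i$. Thus almost surely on $\CE$ there is an $m$ with $T_{2^i}\le2^{(2m+1)i}$ for all large $i$. As $T_R$ is non-decreasing in $R$, we get $T_R\le R^{2m+2}$ for all large $R$.

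\subsection{Proof of Theorem \ref{thm:all} -- The two sufficient conditions}

Under (i) we have $\liminf_r\si(r)/r^2>0$. Since $M(r)\le Cr^2$, the event $\CE$ occurs.

We turn to (ii). For an integer $q\ge1$, let $N_{j,q}$ be the number of particles that attach in $W^{2^j}$ after time $\si_{j+q}$, so that $M_j\le\si_{j+q}+N_{j,q}$. Apply the second bound of Lemma \ref{lem:mart} with $E_t=\{t\ge\si_{j+q},\ a_{t+1}\in W^{2^j}\}$ and $x=j$, followed by \eqref{eq:future} and Corollary \ref{cor:harm}. Almost surely, for every $q$ and all large $j$,
\begin{equation}\label{eq:late}
 N_{j,q}\le2\sum_{t\ge\si_{j+q}}h_t(2^j)+j\le C_12^{-\beta q}M_{j+q+J}+j,
\end{equation}
where $C_1$ does not depend on $q$.

Under (ii), choose $0<D<D'<\beta$ with $M(r)\le r^D$ for all large $r$. Then choose $q$ so large that $C_12^{-\beta q+D'p}\le1/4$, where $p=q+J$. For large $k$,
\[
 \sum_{j=j_0}^k\log_2\frac{M_{j+p}}{M_j}\le pD(k+p).
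\]
So the set of $j$ with $M_{j+p}\le2^{D'p}M_j$ has lower density at least $1-D/D'>0$. For large $j$ in this set, \eqref{eq:late} gives $N_{j,q}\le M_j/4+j\le M_j/2$, and therefore
\[
 \si_{j+q}\ge M_j/2\ge2^{-D'p-1}M_{j+q}.
\]
Hence $\CE$ occurs. Finally, if $\ph<\pi/4$ then $\beta>2$, and (ii) always holds. \qed

\section{A sharp Beurling estimate in a wedge}

This section proves Theorem \ref{thm:beurling} and Lemma \ref{lem:cross}. The argument has three steps.
\begin{enumerate}[(i)]
\item By planarity, a walk that stays in an annulus and avoids a crossing path must avoid one side of the wedge.
\item Until the walk touches that side, $\Re z^\alpha$ is almost a martingale. The error is controlled by an effective resistance.
\item A combination of two such functions is positive enough to absorb the errors at all scales.
\end{enumerate}

After a rotation we may assume $\CW=\{0\le\arg z\le\ph\}\cup\{0\}$. We allow the lattice to be \emph{any} isometric copy $\BL$ of $\BZ^2$, which need not contain the apex. Constants in this section do not depend on $\BL$. Call the closed rays of arguments $0$ and $\ph$ the \emph{lower} and \emph{upper sides}. Let $\Gamma^l$ be the set of $x\in W$ having a lattice neighbor $y\notin\CW$ such that the segment $[x,y]$ meets the lower side. Define $\Gamma^u$ in the same way with the upper side. Reflection in the bisector exchanges the sides and maps $\BL$ to another admissible lattice, so any estimate for $\Gamma^u$ also holds for $\Gamma^l$.

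\subsection{Proof of Theorem \ref{thm:beurling} -- Planarity and key lemmas}\label{sub:key}

\begin{lemma}\label{lem:planar}
Let $\gamma$ cross from $r$ to $L$. Let $\gamma'$ be a path in $\{y\in W:r+1\le|y|\le L-1\}$ that meets both $\Gamma^l$ and $\Gamma^u$. Then $\gamma$ and $\gamma'$ share a vertex.
\end{lemma}

\begin{proof}
Draw edges as segments; the edges of $W$ lie in $\CW$ by convexity. Take a subpath of $\gamma'$ from $\Gamma^l$ to $\Gamma^u$, and extend its ends to the two sides along lattice edges that leave $\CW$. The result joins the straight sides of the topological rectangle $\CW\cap\{r\le|z|\le L\}$ and stays inside it. A piece of $\gamma$ joins the two circular sides, so the curves intersect. Distinct lattice edges meet only at common endpoints, and the only endpoint in $\CW$ of each added edge lies on $\gamma'$. So the paths share a vertex.
\end{proof}

The next two lemmas are proved in Subsection \ref{sub:tests}. The constants $r_1\ge2$, $C$ and $K_0$ depend only on $\ph$.

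\begin{lemma}\label{lem:side}
For $r\ge r_1$, $x\in W\setminus\{0\}$ and $\Gamma\in\{\Gamma^l,\Gamma^u\}$,
\[
 \bP^x(\tau_{W^r}\le\tau_\Gamma)\le C(r/|x|)^\beta.
\]
\end{lemma}

\begin{lemma}\label{lem:both}
There is a power of two $K_0\ge2$ such that, for $|x|\ge r_1$, the walk from $x$ visits both $\Gamma^l$ and $\Gamma^u$ before leaving $\{y:|x|/K_0\le|y|<K_0|x|\}$ with probability at least $1/2$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:beurling}]
By increasing $r$ and $C$ we may assume $r\ge r_1$ and $L\ge8K_0^2r$. Put
\[
 \ell=\frac L{4K_0},\qquad f(x)=\bP^x(\tau_{W^{r+1}}\le\tau_A),\qquad m=\max\{f(z):\ell\le|z|<\ell+1\}.
\]
A walk from $x$ with $|x|\ge\ell$ visits the shell $\{\ell\le|z|<\ell+1\}$ before $W^{r+1}$, so $f(x)\le m$. It remains to bound $m$.

Start the walk at a vertex $z$ of the shell, and let $\zeta$ be its exit time from $\{r+1\le|y|\le L-1\}$. On $\{\zeta\le\tau_A\}$, Lemma \ref{lem:planar} shows that $\zeta\le\tau_{\Gamma^l}$ or $\zeta\le\tau_{\Gamma^u}$. The annulus of Lemma \ref{lem:both} for $z$ lies in $\{r+1\le|y|\le L-1\}$. So Lemmas \ref{lem:side} and \ref{lem:both} give
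\[
 \bP^z(\zeta=\tau_{W^{r+1}}\le\tau_A)\le C(r/\ell)^\beta,\qquad \bP^z(\zeta\le\tau_A)\le\tfrac12.
\]
If $\zeta<\tau_{W^{r+1}}$, then $|S_\zeta|>L-1\ge\ell$, so $f(S_\zeta)\le m$. By the strong Markov property, $m\le C(r/\ell)^\beta+m/2$. Hence $m\le C(r/L)^\beta$.
\end{proof}

\begin{remark}\label{rem:local}
The geometry of $W$ was used only up to time $\zeta$. So \eqref{eq:beurling} holds, with the same constant, for the walk on any induced subgraph of $\BL$ that agrees with $W$ in $\{|z|\le2L\}$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Take $K=8K_0^2$ and $r_*\ge r_1$. In both (a) and (b), the walk visits the shell $\{2K_0r\le|z|<2K_0r+1\}$ before the hitting time that is compared with $\tau_\gamma$. From there, by Lemmas \ref{lem:both} and \ref{lem:planar}, it hits $\gamma$ before leaving $\{r+1\le|y|\le Kr-1\}$ with probability at least $1/2$.

For $W=\BZ^2$, replace Lemma \ref{lem:both} by the following standard consequence of Donsker's theorem. If $K_0$ and then $|x|$ are large, the walk closes a loop around the origin before leaving the same annulus with probability at least $1/2$. Such a loop meets $\gamma$.
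\end{proof}

\subsection{Approximate martingales}

Let $\CR$ denote effective resistance with unit conductances. Fix $r_0=r_0(\ph)\ge20$ so large that $r_0\sin(\ph/2)\ge4$, and that each point of $\CW$ of modulus at least $r_0$ is within distance $10$ of at most one side.

\begin{lemma}\label{lem:res}
If $x,x'\in\CW\cap\BL$ and $r_0\le|x|,|x'|\le s$, then $x$ and $x'$ are connected in $\CW\cap\BL$, and $\CR(x\leftrightarrow x')\le C\log s$.
\end{lemma}

\begin{proof}
We use the method of random paths \cite[Chapter 2]{LP16}. Let $\CW^\circ$ be the convex set of points $z$ such that the closed disc of radius $2$ about $z$ lies in $\CW$. Suppose $x\notin\CW^\circ$. Take three steps from $x$ in a lattice direction at angle at most $\pi/4$ to the inward normal of the nearby side. These steps stay in $\CW$ and end in $\CW^\circ$. So we may assume that $x,x'\in\CW^\circ$ and $|x|,|x'|\le2s$.

Let $p$ be uniform in the disc of center $se^{i\ph/2}$ and radius $\frac s2\sin(\ph/2)$, which lies in $\CW^\circ$. The segments $[x,p]$ and $[p,x']$ lie in $\CW^\circ$. So the closed lattice squares that they meet lie in $\CW$, and the edges of these squares contain a self-avoiding path from $x$ to $x'$. The directions of $p-x$ and $p-x'$ have densities bounded by $C$. Hence an edge at distance $d$ from $\{x,x'\}$ is used with probability at most $C/(1+d)$, and only edges with $d\le5s$ are used. Averaging the unit flows along these paths gives a unit flow of energy at most $C\sum_{d\le5s}(1+d)^{-1}\le C\log s$. Thomson's principle completes the proof.
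\end{proof}

For $\alpha\in\mathbb R$, let $F_\alpha(z)=\Re z^\alpha=|z|^\alpha\cos(\alpha\arg z)$, with $\arg z\in(-\pi/2,3\pi/2)$.

\begin{lemma}\label{lem:approx}
Let $s\ge2r_0$, $N\in\mathbb N$ and $\Omega\subset\{y\in W\setminus\Gamma^u:s\le|y|<2^Ns\}$. For every $x\in\Omega$,
\[
 \big|\bE^xF_\alpha(S_{\tau_{W\setminus\Omega}})-F_\alpha(x)\big|^2\le C(\ph,\alpha)\,\log|x|\,\sum_{k=0}^{N-1}(2^ks)^{2\alpha-1}.
\]
\end{lemma}

\begin{proof}
Write $\Delta f(y)=\sum_{y'\sim y}(f(y')-f(y))$, the sum being over neighbors in $W$. Let $g(y)$ be the expected number of visits to $y$ before $\tau_{W\setminus\Omega}$ under $\bP^x$, divided by $\deg y$. Then $g=0$ off $\Omega$ and $\Delta g=-\mathbf 1_{\{x\}}$ on $\Omega$. Consequently
\begin{equation}\label{eq:energy}
 \sum_{\{y,y'\}}\big(g(y')-g(y)\big)^2=g(x)=\CR(x\leftrightarrow W\setminus\Omega)\le C\log|x|,
\end{equation}
where the sum is over the edges of $W$. The last step is Lemma \ref{lem:res}, with any vertex $x'$ such that $r_0\le|x'|<2r_0$. Summing the one-step drifts of $F_\alpha(S_n)$ gives
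\begin{equation}\label{eq:dynkin}
 \bE^xF_\alpha(S_{\tau_{W\setminus\Omega}})-F_\alpha(x)=\sum_{y\in\Omega}g(y)\Delta F_\alpha(y).
\end{equation}

We now subtract a divergence-free flow from the gradient of $F_\alpha$. As in the theory of discrete analytic functions \cite{Duf56}, it is built from the conjugate function on the faces. For the center $p$ of a lattice square, set $v(p)=0$ if $p$ is within distance $1$ of the lower side, and $v(p)=\Im p^\alpha$ otherwise. For an oriented lattice edge $(y,y')$ with an endpoint in $\Omega$, let $p^+$ and $p^-$ be the centers of the squares on its left and right, and put
\[
 I(y,y')=v(p^+)-v(p^-).
\]
This is antisymmetric, and its sum over the four lattice edges out of $y\in\Omega$ telescopes to zero. If $y\in\Omega$ and $y'\notin\CW$, then $[y,y']$ meets the lower side, because $y\notin\Gamma^u$. In that case $v(p^+)=v(p^-)=0$. Hence $\sum_{y'\sim y}I(y,y')=0$ also when the sum is over neighbors in $W$. Therefore, for $y\in\Omega$,
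\begin{equation}\label{eq:div}
 \Delta F_\alpha(y)=\sum_{y'\sim y}\eta(y,y'),\qquad\text{where }\ \eta(y,y')=F_\alpha(y')-F_\alpha(y)-I(y,y').
\end{equation}

Since $p^+-p^-=i(y'-y)$, Taylor's formula shows that both $F_\alpha(y')-F_\alpha(y)$ and $\Im(p^+)^\alpha-\Im(p^-)^\alpha$ equal
\[
 \Re\big(\alpha y^{\alpha-1}(y'-y)\big)+O(|y|^{\alpha-2}).
\]
The function $\Im z^\alpha$ vanishes on the lower side. So replacing $\Im(p^\pm)^\alpha$ by $v(p^\pm)$ costs $O(|y|^{\alpha-1})$, and costs nothing unless $y$ is within distance $2$ of that side. The region $\{t\le|y|<2t\}$ contains $O(t^2)$ vertices, of which $O(t)$ are that close to the side. The sum of $\eta^2$ over the edges at vertices of $\Omega$ in this region is thus at most
\[
 C\big(t^2\,t^{2\alpha-4}+t\,t^{2\alpha-2}\big)\le Ct^{2\alpha-1}.
\]
By \eqref{eq:div} and antisymmetry, the right side of \eqref{eq:dynkin} equals $-\sum_{\{y,y'\}}(g(y')-g(y))\eta(y,y')$, summed over the edges of $W$ with an endpoint in $\Omega$. The Cauchy--Schwarz inequality and \eqref{eq:energy} finish the proof.
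\end{proof}

For $\alpha\le0$ and $|x|\le2s$, the lemma gives, uniformly in $N$,
\begin{equation}\label{eq:error}
 \big|\bE^xF_\alpha(S_{\tau_{W\setminus\Omega}})-F_\alpha(x)\big|\le C(\ph,\alpha)\,s^{\alpha-1/3}.
\end{equation}

\subsection{Proofs of Lemmas \ref{lem:side} and \ref{lem:both} -- The test functions}\label{sub:tests}

\begin{proof}[Proof of Lemma \ref{lem:side}]
We may assume $\Gamma=\Gamma^u$ and $|x|\ge r\ge2r_0$. Put $\rho=r/2$ and
\[
 \Phi=2\rho^\beta F_{-\beta}-\rho^{\beta+1/4}F_{-\beta-1/4}.
\]
For $\psi\in[0,\ph]$ we have $\beta\psi\le\pi/2$ and $(\beta+\frac14)\psi<\pi$. So $\cos\beta\psi$ and $\cos\beta\psi-\cos(\beta+\frac14)\psi$ are both nonnegative, and they have no common zero. Their sum is therefore at least some $c>0$. It follows that
\begin{equation}\label{eq:Phi}
 c(\rho/|z|)^{\beta+1/4}\le\Phi(z)\le3(\rho/|z|)^\beta\qquad\text{for }z\in\CW,\ |z|\ge\rho.
\end{equation}

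Let $s_k=2^kr$ and $\tau_k=\tau_{W^{s_k}}$ for $k\ge0$. We claim that
\begin{equation}\label{eq:step}
 \bE^y\big[\Phi(S_{\tau_k});\,\tau_k\le\tau_\Gamma\big]\le\big(1+Cs_k^{-1/12}\big)\Phi(y)\qquad\text{for }s_k\le|y|<s_{k+1}.
\end{equation}
If $y\in\Gamma$, the left side is zero. Otherwise take $\Omega=\{z\in W\setminus\Gamma:s_k\le|z|<2^Ns_k\}$. By \eqref{eq:error} and then \eqref{eq:Phi},
\[
 \bE^y\Phi(S_{\tau_{W\setminus\Omega}})\le\Phi(y)+C(\rho/s_k)^\beta s_k^{-1/3}\le\big(1+Cs_k^{-1/12}\big)\Phi(y).
\]
Every exit point has modulus at least $r-1\ge\rho$, so $\Phi\ge0$ there. Keep only the exits into $W^{s_k}$ and let $N\to\infty$ to obtain \eqref{eq:step}.

For $k\ge1$, a walk entering $W^{s_k}$ from outside does so at a vertex of modulus in $[s_{k-1},s_k)$. So we can iterate \eqref{eq:step} by the strong Markov property:
\[
 \bE^x\big[\Phi(S_{\tau_0});\,\tau_0\le\tau_\Gamma\big]\le\Phi(x)\prod_{k\ge0}\big(1+Cs_k^{-1/12}\big)\le C(r/|x|)^\beta.
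\]
By \eqref{eq:Phi}, $\Phi(S_{\tau_0})\ge c$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:both}]
Let $s=|x|$ and $\Psi=s^{-\beta/2}F_{\beta/2}+s^{\beta/2}F_{-\beta/2}$. On $\CW\setminus\{0\}$ we have $\cos(\frac\beta2\arg z)\ge1/\sqrt2$. So $\Psi\ge0$ there, $\Psi(x)\le2$, and $\Psi\ge K_0^{\beta/2}/\sqrt2$ outside the annulus in the statement. Let $\zeta$ be the exit time from this annulus, and fix $K_0$ with $3\sqrt2K_0^{-\beta/2}\le1/4$. By Lemma \ref{lem:approx}, for $s$ large,
\[
 \bE^x\Psi(S_{\zeta\wedge\tau_{\Gamma^u}})\le2+C(K_0)\sqrt{(\log s)/s}\le3.
\]
Hence $\bP^x(\zeta\le\tau_{\Gamma^u})\le1/4$. The same holds for $\Gamma^l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:beurling} -- Sharpness}

Let $\Gamma\supset\Gamma^u$ be the set of vertices of $W$ within distance $5$ of the upper side. Write $F=F_{-\beta}$, and keep the notation $s_k$, $\tau_k$. We have $0\le F(z)\le|z|^{-\beta}$ on $\CW\setminus\{0\}$, and $F(z)\le C|z|^{-\beta-1}$ on $\Gamma\setminus\{0\}$. Apply \eqref{eq:error} to $\Omega=\{z\in W\setminus\Gamma:s_k\le|z|<2^Ns_k\}$ and let $N\to\infty$. This gives
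\[
 F(y)\le\bE^y\big[F(S_{\tau_k});\,\tau_k\le\tau_\Gamma\big]+Cs_k^{-\beta-1/3}\qquad\text{for }s_k\le|y|<s_{k+1},
\]
the case $y\in\Gamma$ being immediate. Iterating and using Lemma \ref{lem:side}, we find for $|x|\ge r$ that
\begin{align*}
 F(x)&\le Cr^{-\beta}\,\bP^x(\tau_0\le\tau_\Gamma)+C\sum_{k:\,s_k\le|x|}\bP^x(\tau_{k+1}\le\tau_\Gamma)\,s_k^{-\beta-1/3}\\
 &\le Cr^{-\beta}\,\bP^x(\tau_{W^r}\le\tau_\Gamma)+C|x|^{-\beta}r^{-1/3}.
\end{align*}
Let $x$ be a vertex nearest to $3KLe^{i\ph/2}$. For large $r$ we have $F(x)\ge|x|^{-\beta}/2$, and so $\bP^x(\tau_{W^r}\le\tau_\Gamma)\ge c(r/L)^\beta$.

For large $r$, the lattice squares along the line parallel to the upper side at distance $3$ inside $\CW$ provide a path $A\subset\Gamma\cap W^{L+1}$ crossing from $r$ to $L$. The function $z\mapsto\bP^z(\tau_{W^r}\le\tau_A)$ is harmonic outside $W^{L+1}$ and is at least $c(r/L)^\beta$ at $x$. By Lemma \ref{lem:harnack}, it is at least half of that at every vertex outside $W^{K(L+1)}$. \qed

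\section{Proof of Theorem \ref{thm:kesten}}

We use Kesten's planar Beurling estimate \cite{Kes87b} in the following form; see also \cite[Theorems 2.5.2 and 2.1.3]{Law91}. There is a universal $C$ such that, if $\gamma\subset\BZ^2$ is connected, $y\in\gamma$ and $n=\max_{w\in\gamma}|w-y|\ge1$, then the simple random walk on $\BZ^2$ satisfies
\begin{equation}\label{eq:planar}
 \bP^z_{\BZ^2}(S_{\tau_\gamma}=y)\le Cn^{-1/2}\qquad\text{for }|z-y|\ge5n.
\end{equation}

\begin{lemma}\label{lem:point}
For every finite connected $A\subset W$ containing $o$ and every $y\in\partial A$,
\[
 \CH^\infty_{\partial A}(y)\le C(1+|y|)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $|y|$ is large. Let $\gamma\subset A\cup\{y\}$ be a path from $y$ to $o$, and put $f(x)=\bP^x(S_{\tau_\gamma}=y)$. Since $\gamma\subset\overline A$, it suffices to bound $f(x)$ for $|x|$ large.

\emph{Step 1.} Suppose that $0\le d\le|y|/4$ and that the closed disc of radius $d$ about $y$ lies in $\CW$. We claim that
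\begin{equation}\label{eq:bulk}
 f(x)\le C(1+d)^{-1/2}\qquad\text{for }|x-y|\ge d.
\end{equation}
We may assume that $d$ is large. Let $K$ be the constant of Lemma \ref{lem:cross} for $\BZ^2$, let $\ell=(d-1)/(2K)$, and let $m$ be the maximum of $f$ on the shell $\{\ell\le|z-y|<\ell+1\}$. Then $f(x)\le m$ for $|x-y|\ge\ell$.

Start the walk in the shell, and let $\zeta$ be its exit time from $\{|z-y|<d-1\}$. Up to time $\zeta$ it is a simple random walk on $\BZ^2$. Apply \eqref{eq:planar} to the initial piece of $\gamma$ that ends at its first vertex at distance at least $\ell/10$ from $y$. This shows that $\{\tau_\gamma<\zeta,\ S_{\tau_\gamma}=y\}$ has probability at most $C\ell^{-1/2}$. By Lemma \ref{lem:cross}(b) in $\BZ^2$, centered at $y$, the event $\{\zeta\le\tau_\gamma\}$ has probability at most $1/2$. Thus $m\le C\ell^{-1/2}+m/2$, which proves \eqref{eq:bulk}.

\emph{Step 2.} Let $\rho=c_0|y|$, where $c_0=c_0(\ph)\le1/12$ is so small that the closed disc of radius $3\rho$ about $y$ meets at most one side of $\CW$. Let $d$ be the distance from $y$ to the boundary of $\CW$. If $d\ge\rho/10$, then \eqref{eq:bulk} with radius $\rho/10$ proves the lemma.

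Otherwise let $\xi$ be the boundary point nearest to $y$. Within distance $2\rho$ of $\xi$, the set $\CW$ agrees with a wedge of angle $\pi$ and apex $\xi$. The path $\gamma$ joins $U=\{z\in W:|z-\xi|<2d+2\}$ to a vertex at distance more than $\rho$ from $\xi$. By Remark \ref{rem:local} for the angle $\pi$,
\[
 \bP^x(\tau_U\le\tau_\gamma)\le C\big((1+d)/\rho\big)^{1/2}\qquad\text{for }|x|\text{ large}.
\]
The walk enters $U$ at distance at least $d$ from $y$. By the strong Markov property and \eqref{eq:bulk}, $f(x)\le C\rho^{-1/2}$.
\end{proof}

The rest is Kesten's path counting \cite{Kes87a}. Let $k=\lceil Bn^{2/3}\rceil$, where $B$ is a large constant and $n$ is so large that $k>|o|$. Suppose that $\rad(A_n)\ge2k$. Start from a farthest particle and move $k-1$ times to a neighbor that was present earlier. Read backwards, this gives a path $y_1,\dots,y_k$ with all $|y_i|\ge k$, and times $1\le t_1<\dots<t_k\le n$ with $a_{t_i}=y_i$.

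There are at most $Cn^24^k$ possible paths, and $\binom nk\le(en/k)^k$ choices of times. By Lemma \ref{lem:point}, each choice occurs with probability at most $(Ck^{-1/2})^k$. So, for $B$ large,
\[
 \BP(\rad(A_n)\ge2k)\le Cn^2\big(4eCnk^{-3/2}\big)^k\le Cn^22^{-k}.
\]
The Borel--Cantelli lemma gives the bound on the radius. For large $R$, the particle added at time $\si(R-1)$ lies in $W^R$. Hence almost surely $T_R\ge\si(R-1)\ge cR^{3/2}$ for all large $R$. \qed

\appendix
\section{Harnack inequality and limits at infinity}\label{app}

We prove Lemma \ref{lem:harnack} by a standard planar argument, which uses only recurrence and Lemma \ref{lem:cross}.

Assume first that $f(x)\ge0$ for $|x|\ge s-1$, and let $z\notin W^{Ks}$. Let $V$ be the component of $z$ in $\{f\ge f(z)\}$. We claim that $V$ meets $W^s$. If not, then $f$ is harmonic on $V$, and by recurrence the walk from $z$ leaves $V$ almost surely. It does so at a vertex where $f<f(z)$, which contradicts optional stopping. So $V$ contains a path $\gamma$ crossing from $s$ to $Ks$. For $x\notin W^{Ks}$, Lemma \ref{lem:cross}(a) gives
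\[
 f(x)=\bE^xf(S_{\tau_\gamma\wedge\tau_{W^s}})\ge f(z)\,\bP^x(\tau_\gamma<\tau_{W^s})\ge f(z)/2.
\]

For general $f$, let $m=\liminf_{|x|\to\infty}f(x)$ and $\ep>0$. The inequality just proved applies to $f-m+\ep$ once $s$ is increased enough. It gives $\limsup_{|x|\to\infty}(f(x)-m+\ep)\le2\ep$. Since $\ep$ is arbitrary, $f$ converges to $m$ at infinity. \qed

\end{document}
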